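\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\tp}{\operatorname{tp}}

\title{Short proofs in the model theory of quadratic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kestner and Ramsey proved relative quantifier elimination for orthogonal spaces and quadratic geometries in characteristic $2$. With it they (a) described the model companions, (b) classified the pseudo-finite completions, and (c) showed that all of these theories are NSOP$_1$, and NFOP$_2$ when the field is algebraically closed. We give a short proof of these results. It rests on a one-vector extension lemma, valid over every perfect field, which reduces each formula to a field formula about Gram data. Neither Witt's lemma nor an analysis of terms is needed, and the composition lemma behind NFOP$_2$ is proved by a one-paragraph diagonal argument.
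\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

In characteristic $2$, a quadratic form cannot be recovered from its bilinear form. One may therefore study a vector space with a single quadratic form, an \emph{orthogonal space}, or with a whole affine space of forms sharing one bilinear form, a \emph{quadratic geometry}. Over finite fields, both are building blocks of the structure theory of Cherlin and Hrushovski \cite{CHr}. Kestner and Ramsey \cite{KeR}, following Granger's work on bilinear forms \cite{Gra}, made the field a sort and allowed it to be infinite.

We reprove their main theorem, which has the following parts. In infinite dimension, quantifiers are eliminated relative to the field (Corollary \ref{cor:qe}, Theorem \ref{thm:qeQ}). There are model companions. Their fields are algebraically closed unless the Witt defect is named, in which case they are pseudo-algebraically closed (PAC) with absolute Galois group $\mathbb{Z}_2$ (Theorem \ref{thm:mc}). A pseudo-finite completion is determined by the theory of the field, the dimension and, for finite dimensional orthogonal spaces, the Witt defect (Theorem \ref{thm:psf}). The companions with algebraically closed field are NFOP$_2$ (Theorem \ref{thm:nfop}). Finally, all the companions and pseudo-finite completions are NSOP$_1$, with an explicit description of Kim-independence (Theorem \ref{thm:nsop}). Relative categoricity and homogeneity come out along the way. We do not revisit the side results of \cite{KeR} on smooth approximation and odd characteristic.

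The back-and-forth argument of \cite{KeR} enlarges a finitely generated substructure to a hyperbolic one, with a case analysis on quadratic extensions of the field, and then applies Witt's lemma. We hold the whole field fixed and add one vector at a time, which requires only square roots. The outcome is a normal form, Theorem \ref{thm:nf}, in which the linear relations among vectors are recorded by an \emph{arbitrary} matrix having the same relations. A matrix of coordinates gives quantifier elimination. A generic projection gives NFOP$_2$, in place of the induction on terms and the appeal to the composition lemma of \cite{ACT}. The identity matrix gives the description of types used for NSOP$_1$. For the companion with Witt defect, a maximality argument replaces Frattini covers, and we also write out the axioms and verify model completeness. The proofs apply to all perfect fields for quantifier elimination, to the infinite stable ones for NFOP$_2$, and to the NSOP$_1$ ones for NSOP$_1$.

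Several ingredients have close precedents. Lemma \ref{lem:ext} adapts to characteristic $2$ a lemma of Bossut on symmetric bilinear forms \cite[\S2.1]{Bos}, and similar extension properties underlie the quantifier eliminations in \cite{ACT,CH3}. A reduction to Gram matrices was used for real inner product spaces in \cite{SAH}. Lemma \ref{lem:comp} is essentially the composition lemma of Abd Aldaim, Conant and Terry \cite{ACT}, itself modeled on one of Chernikov and Hempel \cite{CH2}. Counting types is their idea too, but the diagonal proof, like the use of a generic projection, appears to be new. Our computation of Kim-independence follows the amalgamation scheme of \cite{KrR,KeR}, in a form close to Bossut's \cite{Bos}. Chernikov and Hempel \cite{CH3} found gaps in earlier arguments of this kind and gave a proof for alternating forms, so we include the details.

\section{Orthogonal Spaces}

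\subsection{The basic theory}

All fields have characteristic $2$, and $\wp(x)=x^2+x$. We use the languages of \cite{KeR}. Thus $L_O$ has a sort $K$ with the ring language, a sort $V$ with the group language, scalar multiplication, and a function $q:V\to K$. It also has predicates $\theta_n$ for linear independence and coordinate functions $\pi_{n,i}$. The value $\pi_{n,i}(v_1,\dots,v_n,w)$ is the $i$th coordinate of $w$ if the $v_j$ are independent and $w$ lies in their span, and is $0$ otherwise.

The theory $T^0_O$ says that $q$ is a quadratic form on the $K$-vector space $V$ whose \emph{polar form} $\beta(x,y)=q(x+y)+q(x)+q(y)$ is non-degenerate. Note that $\beta$ is alternating. Let $T^\infty_O$ say in addition that $K$ is perfect and $V$ is infinite dimensional.

We write $\langle\bar u\rangle$ for the span of $\bar u$. The \emph{Gram data} $\Gamma(\bar u)$ is the tuple of all $q(u_i)$ and all $\beta(u_i,u_j)$ with $i<j$. It determines $q$ on $\langle\bar u\rangle$, since
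\begin{equation}\label{eq:gram}
q\Big(\sum_i\alpha_iu_i\Big)=\sum_i\alpha_i^2q(u_i)+\sum_{i<j}\alpha_i\alpha_j\beta(u_i,u_j).
\end{equation}
For $n$-tuples $\bar u,\bar u'$ in two $K$-vector spaces, $\bar u\sim\bar u'$ means that they satisfy the same linear relations. A matrix $X\in K^{n\times n}$ is identified with its tuple of rows.

\subsection{Extension by one vector}

If $u_1,\dots,u_n$ are independent, then $x\mapsto(\beta(x,u_i))_i$ maps $V$ onto $K^n$, as otherwise a non-trivial combination of the $u_i$ would be orthogonal to $V$. We can prescribe $q(x)$ as well.

\begin{lem}\label{lem:ext}
In a model of $T^\infty_O$, let $u_1,\dots,u_n$ be linearly independent and let $c_1,\dots,c_n,d\in K$. There is $v\notin\langle\bar u\rangle$ with $q(v)=d$ and $\beta(v,u_i)=c_i$ for all $i$.
\end{lem}

\begin{proof}
Choose $w$ with $\beta(w,u_i)=c_i$ for all $i$, and put $U=\langle\bar u,w\rangle$. The orthogonal of a finite dimensional subspace is infinite dimensional, so there are $x,y\in U^\perp$, independent modulo $U$, with $\beta(x,y)=0$. Then
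\[
q(\alpha x+\gamma y)=\big(\alpha\sqrt{q(x)}+\gamma\sqrt{q(y)}\big)^2
\]
vanishes for some $(\alpha,\gamma)\neq(0,0)$. This gives $e\in U^\perp\setminus U$ with $q(e)=0$. As $e\notin U$, there is $f\in U^\perp$ with $\beta(e,f)=1$. For $v=w+f+te$ we have $\beta(v,u_i)=c_i$ and $q(v)=q(w+f)+t$, which equals $d$ for a suitable $t\in K$. Finally, $v\notin U$ because $\beta(v,e)=1$.
\end{proof}

\subsection{Back and forth for orthogonal spaces}

\begin{prop}\label{prop:bnf}
Let $M,N\models T^\infty_O$ have the same field $K$. Let $\bar u\in V(M)$ and $\bar u'\in V(N)$ be finite tuples with $\bar u\sim\bar u'$ and $\Gamma(\bar u)=\Gamma(\bar u')$. Then the map fixing $K$ pointwise and sending $\bar u$ to $\bar u'$ is elementary. If both spaces have countable dimension, it extends to an isomorphism.
\end{prop}

\begin{proof}
By \eqref{eq:gram}, such a map extends to an isomorphism between the substructures $(\langle\bar u\rangle,K)$ and $(\langle\bar u'\rangle,K)$. It suffices to show that these isomorphisms form a back-and-forth system; for the last assertion, one then goes back and forth along bases. We may assume $\bar u$ is independent. Given $v\in V(M)\setminus\langle\bar u\rangle$, Lemma \ref{lem:ext} gives $v'\in V(N)\setminus\langle\bar u'\rangle$ with $\Gamma(\bar u'v')=\Gamma(\bar uv)$. The other direction is symmetric.
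\end{proof}

\begin{fact}[Keisler--Shelah {\cite[Theorem 6.1.15]{CK}}]\label{fact:KS}
Two elementarily equivalent structures have isomorphic ultrapowers with respect to some ultrafilter.
\end{fact}

\begin{thm}\label{thm:nf}
For each $L_O$-formula $\varphi$ with $n$ vector variables and any number of scalar variables, there is a ring formula $\varphi^*$ such that, for all $M\models T^\infty_O$ and all tuples $\bar u$ of vectors and $\bar\alpha$ of scalars,
\[
M\models\varphi(\bar u,\bar\alpha)\iff K(M)\models\varphi^*(X,\Gamma(\bar u),\bar\alpha)
\]
whenever $X\in K(M)^{n\times n}$ satisfies $X\sim\bar u$.
\end{thm}

\begin{proof}
The configurations $(M,\bar u,\bar\alpha,X)$ with $X\sim\bar u$ form an elementary class. By compactness, it is enough to show that two of them agree on $\varphi$ if the tuples $(X,\Gamma(\bar u),\bar\alpha)$ and $(X',\Gamma(\bar u'),\bar\alpha')$ have the same type in their respective fields. Passing to ultrapowers, we may assume by Fact \ref{fact:KS} that the fields are equal and that these tuples are equal. Then $\bar u\sim X\sim\bar u'$, and Proposition \ref{prop:bnf} applies.
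\end{proof}

\begin{cor}\label{cor:qe}
Modulo $T^\infty_O$, every formula is a Boolean combination of quantifier-free formulas and ring formulas evaluated at $K$-valued terms. In particular, models with elementarily equivalent fields are elementarily equivalent, and an inclusion of models is elementary if it is elementary on the fields.
\end{cor}

\begin{proof}
Using the $\theta_k$, split into finitely many cases, in each of which a specified subtuple of $\bar u$ is a basis of $\langle\bar u\rangle$. Let $X$ be the matrix of coordinates of $\bar u$ in that basis, padded with zeros. Its entries are terms, as are those of $\Gamma(\bar u)$.
\end{proof}

Taking $X$ to be the identity matrix gives the following.

\begin{cor}\label{cor:types}
In a model of $T^\infty_O$, let $\bar u$ be a linearly independent tuple and $\bar\alpha$ a tuple of scalars, both possibly infinite. Then $\tp(\bar u,\bar\alpha)$ is determined by the independence of $\bar u$ and the type of $(\Gamma(\bar u),\bar\alpha)$ in the pure field.
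\end{cor}

\section{Quadratic Geometries}

\subsection{The basic theory}

In the language $L_Q$, the symbol $q$ is replaced by a symbol for $\beta$ and a third sort $Q$. There are functions for evaluation $p(x)\in K$, translation $p+v\in Q$ and difference $p-p'\in V$, where $p,p'\in Q$ and $x,v\in V$. The theory $T^0_Q$ says that $\beta$ is a non-degenerate alternating form, that each $p\in Q$ is a quadratic form with polar form $\beta$, that $V$ acts regularly on $Q$ with $p'+(p-p')=p$, and that
\begin{equation}\label{eq:act}
(p+v)(x)=p(x)+\beta(v,x)^2.
\end{equation}
The theory $T^0_{Q,\omega}$ has a further function $\omega:Q\to\{0,1\}\subseteq K$, subject to
\begin{equation}\label{eq:omega}
\omega(p+v)=\omega(p)\iff p(v)\in\wp(K).
\end{equation}
In finite dimension it also requires $\omega(p)$ to be the \emph{Witt defect} of $p$. This is $0$ if $p$ is \emph{hyperbolic}, meaning an orthogonal sum of planes with the form $(a,b)\mapsto ab$, and is $1$ otherwise.

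Expanding \eqref{eq:act} gives
\begin{equation}\label{eq:identity}
(p+v)(v+w)=p(v)+p(w)+\wp(\beta(v,w)).
\end{equation}
So, for any one fixed $p\in Q$, axiom \eqref{eq:omega} is equivalent to
\begin{equation}\label{eq:omega2}
\omega(p+v)=\omega(p+w)\iff p(v)+p(w)\in\wp(K)\qquad(v,w\in V).
\end{equation}

\begin{rem}\label{rem:name}
Once $p\in Q$ is named, $v\mapsto p+v$ identifies $V$ with $Q$. Then \eqref{eq:act} and \eqref{eq:omega} define the whole geometry inside the orthogonal space $(V,K,p)$, by formulas depending only on $\omega(p)$. Conversely, every orthogonal space $(V,K,p)$ yields a model of $T^0_Q$ with $Q=p+V$.
\end{rem}

Let $T^\infty_Q$ add to $T^0_Q$ that $K$ is perfect, $V$ is infinite dimensional and $Q\neq\emptyset$. Let $T^\infty_{Q,\omega}$ add the same to $T^0_{Q,\omega}$, and also that $\omega$ takes the value $0$. The last axiom is automatic if $K\neq\wp(K)$, because each form maps onto $K$ by Lemma \ref{lem:ext}. If $K=\wp(K)$, then $\omega$ is constant, and the axiom only normalizes the constant.

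\subsection{Back and forth for quadratic geometries}

In a geometry, $\Gamma(\bar u)$ lists only the $\beta(u_i,u_j)$, while $\Gamma(\bar u,p)$ also lists the $p(u_i)$ and, if present, $\omega(p)$.

\begin{prop}\label{prop:bnfQ}
Proposition \ref{prop:bnf} holds for $T^\infty_Q$ and $T^\infty_{Q,\omega}$. Moreover, if $p\in Q(M)$ and $p'\in Q(N)$ satisfy $\Gamma(\bar u,p)=\Gamma(\bar u',p')$, it holds for the map extended by $p\mapsto p'$.
\end{prop}

\begin{proof}
When $p$ and $p'$ are given, apply Proposition \ref{prop:bnf} to $(V(M),K,p)$ and $(V(N),K,p')$, and use Remark \ref{rem:name}. So we need only find such a pair. We may assume $\bar u$ is independent. Pick $p\in Q(M)$ and $p_0\in Q(N)$, with $\omega(p)=\omega(p_0)=0$ if $\omega$ is present. Lemma \ref{lem:ext} gives $w\in V(N)$ with $p_0(w)=0$ and $\beta(w,u'_i)=\sqrt{p(u_i)+p_0(u'_i)}$ for all $i$. By \eqref{eq:act} and \eqref{eq:omega}, $p'=p_0+w$ is as required.
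\end{proof}

\begin{thm}\label{thm:qeQ}
Corollary \ref{cor:qe} holds for $T^\infty_Q$ and $T^\infty_{Q,\omega}$.
\end{thm}

\begin{proof}
Variables $p_1,\dots,p_k$ of sort $Q$ can be traded for $p_1$ and the vector terms $p_j-p_1$, so we may assume there is at most one, say $p$. The proofs of Theorem \ref{thm:nf} and Corollary \ref{cor:qe} now apply word for word, using Proposition \ref{prop:bnfQ}, and with $\Gamma(\bar u,p)$ in place of $\Gamma(\bar u)$ when $p$ occurs.
\end{proof}

\subsection{The model companions}

Call $K$ a \emph{$\mathbb{Z}_2$-field} if it is perfect and PAC and its absolute Galois group $G(K)$ is the group $\mathbb{Z}_2$ of $2$-adic integers. This is an elementary condition. Indeed, PAC is elementary \cite[\S11.3]{FJ}, and $G(K)\cong\mathbb{Z}_2$ says that $K$ has exactly one extension of each degree $2^k$ and no other finite extensions. By Artin--Schreier theory, $\wp(K)$ has index $2$ in such a field.

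\begin{fact}[{\cite[Theorem 20.3.3]{FJ}}]\label{fact:PAC}
If $K\subseteq L$ are perfect PAC fields and the restriction $G(L)\to G(K)$ is bijective, then $K\prec L$.
\end{fact}

Part (1) of the next lemma uses the classical device of a maximal field omitting a given element \cite{Qui}.

\begin{lem}\label{lem:field}
\begin{enumerate}
\item If $a\in K\setminus\wp(K)$, then $K$ is contained in a $\mathbb{Z}_2$-field $L$ with $a\notin\wp(L)$.
\item If $K\subseteq L$ are $\mathbb{Z}_2$-fields and $K\not\subseteq\wp(L)$, then $K\prec L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $L$ be existentially closed among the extensions of $K$ in which $f=X^2+X+a$ has no root. Regular extensions add no root, so $L$ is PAC. A field is never existentially closed in a proper algebraic extension, so every such extension of $L$ contains a root of $f$. As $f$ is separable, $L$ is perfect. Take $\sigma\in G(L)$ moving the roots of $f$. Every odd power of $\sigma$ also moves them, hence has fixed field $L$, hence topologically generates $G(L)$. So $G(L)$ is a non-trivial quotient of $\mathbb{Z}_2$. By the Artin--Schreier theorem, a non-trivial absolute Galois group in positive characteristic is infinite. Thus $G(L)\cong\mathbb{Z}_2$.

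(2) The quadratic extension of $K$ is not contained in $L$, so the image of $G(L)$ is not contained in the unique maximal subgroup of $G(K)$. The restriction is therefore onto. A continuous surjection $\mathbb{Z}_2\to\mathbb{Z}_2$ is injective, so Fact \ref{fact:PAC} applies.
\end{proof}

Let $T_O$ and $T_Q$ extend $T^\infty_O$ and $T^\infty_Q$ by saying that $K$ is algebraically closed. Let $T_{Q,\omega}$ extend $T^\infty_{Q,\omega}$ by saying that $K$ is a $\mathbb{Z}_2$-field.

\begin{thm}\label{thm:mc}
The theories $T_O$, $T_Q$ and $T_{Q,\omega}$ are the model companions of $T^0_O$, $T^0_Q$ and $T^0_{Q,\omega}$. The first two are complete and eliminate quantifiers.
\end{thm}

\begin{proof}
The last assertion follows from Corollary \ref{cor:qe}, Theorem \ref{thm:qeQ} and the same facts for ACF$_2$. Suppose $M\subseteq N$ are models of $T_{Q,\omega}$. Choose $p,v$ in $M$ with $p(v)\notin\wp(K(M))$. Then $\omega(p+v)\neq\omega(p)$, so $p(v)\notin\wp(K(N))$. By Lemma \ref{lem:field}(2), $K(M)\prec K(N)$, and hence $M\prec N$. Thus all three theories are model complete.

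It remains to embed a model $M$ of each base theory, with sorts $V$ and $K$, in a model of its proposed companion. Let $p$ be $q$ or an element of $Q(M)$. If $Q(M)$ is empty, let $p$ be any form with polar form $\beta$, defined from a basis by \eqref{eq:gram}. Given a field $L\supseteq K$, extend $p$ to $L\otimes_KV$ by \eqref{eq:gram}, and add infinitely many hyperbolic planes as orthogonal summands. Call the resulting space $V'$, and for geometries put $Q'=p+V'$. Extension of scalars preserves independence, coordinates and non-degeneracy, so this is an extension of $M$ in $L_O$ or $L_Q$. Taking $L$ algebraically closed settles the first two cases.

In the third case, if $Q(M)\neq\emptyset$, then \eqref{eq:omega2} shows that all values of $p$ on $V$ outside $\wp(K)$ are congruent modulo $\wp(K)$. If there is such a value $a$, take $L$ from Lemma \ref{lem:field}(1). If there is none, or if $Q(M)=\emptyset$, let $L$ be any $\mathbb{Z}_2$-field containing $K$; one exists by the same lemma applied to $t\in K(t)$. Keep the value $\omega(p)$, or choose it arbitrarily if $Q(M)=\emptyset$, and define $\omega$ on $Q'=p+V'$ by \eqref{eq:omega} over $L$. This extends the old $\omega$ by the choice of $L$. It satisfies \eqref{eq:omega2} because $\wp(L)$ has index $2$.
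\end{proof}

\subsection{Pseudo-finite models}

A model of one of the base theories is \emph{pseudo-finite} if it is infinite and elementarily equivalent to an ultraproduct of finite models. Its field $K$ is then finite or pseudo-finite, so $K$ is perfect and $\wp(K)$ has index $2$.

A finite dimensional space with a non-degenerate alternating form $\beta$ has a symplectic basis $e_1,f_1,\dots,e_n,f_n$, so it is determined by $K$ and $n$. Let $h$ be the hyperbolic form $h(\sum a_ie_i+b_if_i)=\sum a_ib_i$, and define $h+v$ by \eqref{eq:act}.

\begin{fact}[\cite{Arf}]
For a quadratic form $p$ with polar form $\beta$, the class of $\sum_ip(e_i)p(f_i)$ in $K/\wp(K)$ does not depend on the symplectic basis. It is called the \emph{Arf invariant} of $p$.
\end{fact}

The following computation is classical; compare \cite{Dye}.

\begin{lem}\label{lem:fin}
Let $K$ be perfect. Each quadratic form with polar form $\beta$ equals $h+v$ for a unique $v$. The forms $h+v$ and $h+w$ are isometric if and only if $h(v)+h(w)\in\wp(K)$.
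\end{lem}

\begin{proof}
If $p$ has polar form $\beta$, then $x\mapsto\sqrt{p(x)+h(x)}$ is linear, so it equals $\beta(v,\cdot)$ for a unique $v$. For $v=\sum a_ie_i+b_if_i$, the Arf invariant of $h+v$ is $\sum b_i^2a_i^2=h(v)^2$, which is congruent to $h(v)$. This proves necessity.

For sufficiency, put $p=h+v$ and $u=v+w$. By \eqref{eq:identity} we can write $p(u)=s^2+s$, and we may take $s\neq1$. Then $t=1/(s+1)$ satisfies $t^2p(u)+t=1$. The linear involution $\tau(x)=x+t\beta(u,x)u$ therefore satisfies
\[
p(\tau x)=p(x)+(t^2p(u)+t)\beta(u,x)^2=(p+u)(x)=(h+w)(x).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:psf}
The pseudo-finite completions of $T^0_O$, and those of $T^0_Q$ and $T^0_{Q,\omega}$ with $Q\neq\emptyset$, are exactly the theories obtained by specifying one of the following:
\begin{enumerate}
\item the complete theory of a finite or pseudo-finite field, and that $V$ is infinite dimensional;
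\item the complete theory of a pseudo-finite field, a finite dimension $2n$ and, for $T^0_O$ with $n\geq1$, a Witt defect $0$ or $1$.
\end{enumerate}
\end{thm}

\begin{proof}
Every pseudo-finite model satisfies one of these theories. Those in (1) are complete by Corollary \ref{cor:qe} and Theorem \ref{thm:qeQ}. For (2), Fact \ref{fact:KS} reduces us to comparing two models over the same field. By Lemma \ref{lem:fin}, the sort $Q$ of a geometry consists of all forms with polar form $\beta$, each occurring once, and $\omega$ is the Witt defect by definition. So there is only one geometry. For $n\geq1$ the form $h$ maps onto $K$, so the same lemma gives exactly two orthogonal spaces, of which one is hyperbolic. Thus the theories in (2) are complete.

Over a finite field, Lemma \ref{lem:fin} provides models of each even dimension, with either defect for orthogonal spaces of positive dimension. It also shows that the Witt defect satisfies \eqref{eq:omega2}. Choose finite fields $F_i$, $i\in\mathbb{N}$, with a non-principal ultraproduct satisfying the given theory of fields. An ultraproduct of models over the $F_i$, of dimension $2i$ in case (1) and with the given invariants in case (2), shows that each listed theory has a pseudo-finite model.
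\end{proof}

\section{Neostability}

Let $T$ be a completion of $T^\infty_O$, $T^\infty_Q$ or $T^\infty_{Q,\omega}$, and work in a monster model. Naming a form affects neither NFOP$_2$ nor NSOP$_1$. It does not affect Kim-independence over a model either, since each model contains a form. So, by Remark \ref{rem:name}, in the proofs \emph{we may and do assume that $T$ extends $T^\infty_O$}.

\subsection{NFOP$_2$}

\begin{defn}
A theory is \emph{NFOP$_2$} if there are no formula $\varphi$ and tuples $a_\eta,b_i,c_j$, for $\eta\in\mathbb{N}^{\mathbb{N}}$ and $i,j\in\mathbb{N}$, such that $\varphi(a_\eta,b_i,c_j)$ holds exactly when $j\leq\eta(i)$.
\end{defn}

\begin{lem}\label{lem:comp}
In a stable theory, there are no formula $\psi(x,y,z)$ and tuples $f_{\eta,i}$, $g_{\eta,j}$, $h_{i,j}$ such that, for all $\eta\in\mathbb{N}^{\mathbb{N}}$ and $i,j\in\mathbb{N}$,
\[
\models\psi(f_{\eta,i},g_{\eta,j},h_{i,j})\iff j\leq\eta(i).
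\]
\end{lem}

\begin{proof}
Suppose there are. For $k<m$, consider
\[
\chi_k(\bar y,\bar z):=\exists x\Big(\bigwedge_{j\leq k}\psi(x,y_j,z_j)\wedge\bigwedge_{k<j<m}\neg\psi(x,y_j,z_j)\Big).
\]
Since $\psi(x;yz)$ does not have the order property, we can fix $m$ so that $\bigwedge_{k<m}\chi_k$ is inconsistent. Put $\bar g_\eta=(g_{\eta,j})_{j<m}$ and $\bar h_i=(h_{i,j})_{j<m}$. By stability there are only countably many $\{\chi_k:k<m\}$-types in $\bar y$ over the parameters $\bar h_i$, $i\in\mathbb{N}$. Let $\bar d_0,\bar d_1,\dots$ realize them all. For each $i$, choose $\eta(i)<m$ such that $\chi_{\eta(i)}(\bar d_i,\bar h_i)$ fails. On the other hand, $f_{\eta,i}$ witnesses $\chi_{\eta(i)}(\bar g_\eta,\bar h_i)$. So the type of $\bar g_\eta$ differs from that of every $\bar d_i$, a contradiction.
\end{proof}

\begin{thm}\label{thm:nfop}
If $K$ is infinite and stable, then $T$ is NFOP$_2$. In particular, $T_O$ and $T_Q$ are NFOP$_2$.
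\end{thm}

\begin{proof}
Suppose $\varphi$ and $a_\eta,b_i,c_j$ are a counterexample, where $\varphi$ has $n$ vector variables in all. Let $W$ be the set of vectors occurring in these tuples. Fix a basis $(e_s)$ of $\langle W\rangle$ and a small subfield $F$ containing the coordinates of all members of $W$. Define a linear map $\rho:\langle W\rangle\to K^n$ by choosing the entries of the $\rho(e_s)$ to be jointly algebraically independent over $F$.

Let $w_1,\dots,w_r\in W$ be linearly independent, with $r\leq n$. The leading $r\times r$ minor of the matrix with rows $\rho(w_k)$ is a polynomial over $F$ in the chosen entries. This polynomial is non-zero, since some linear map sends the $w_k$ to the first $r$ standard basis vectors. Hence the $\rho(w_k)$ are independent.

It follows that $\rho(\bar u)\sim\bar u$, where $\bar u$ is the vector part of any triple $(a_\eta,b_i,c_j)$. If $\bar\alpha$ is the scalar part, Theorem \ref{thm:nf} gives
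\[
K\models\varphi^*(\rho(\bar u),\Gamma(\bar u),\bar\alpha)\iff j\leq\eta(i).
\]
Each scalar argument of $\varphi^*$ depends on at most two of $\eta$, $i$ and $j$. Grouping the arguments accordingly contradicts Lemma \ref{lem:comp} in the field.
\end{proof}

\subsection{NSOP$_1$}

By a \emph{Morley sequence} over a model $M$ we mean a sequence $(b_i)_{i\in\mathbb{N}}$ generated by a global $M$-invariant type. A formula $\varphi(x,b)$ \emph{Kim-divides} over $M$ if $\{\varphi(x,b_i):i\in\mathbb{N}\}$ is inconsistent for some such sequence with $b_0=b$. We write $a\ind^K_Mb$ if no formula in $\tp(a/Mb)$ Kim-divides over $M$. Say that $\tp(a/Mb)$ is \emph{consistent along} a sequence $(b_i)$ if some $a'$ satisfies $a'b_i\equiv_Mab$ for all $i$.

\begin{fact}[{\cite[Theorem 3.16]{KaR}}]\label{fact:kim}
A complete theory is NSOP$_1$ if and only if, for every model $M$ and formula $\varphi(x,b)$, the consistency of $\{\varphi(x,b_i):i\in\mathbb{N}\}$ does not depend on the Morley sequence $(b_i)$ over $M$ with $b_0=b$.
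\end{fact}

So in an NSOP$_1$ theory, by compactness, $a\ind^K_Mb$ holds if and only if $\tp(a/Mb)$ is consistent along some, equivalently every, such sequence.

Fix a small model $M\models T$ and a basis $\bar m$ of $V(M)$. For a small tuple $a$, let $A$ be the substructure generated by $Ma$, and choose $\bar a$ in $V(A)$ so that $\bar m\bar a$ is a basis of $\langle V(A)\rangle$. The coordinates of members of $V(A)$ lie in $K(A)$, because of the functions $\pi_{n,i}$. Hence $a$ is interdefinable over $M$ with $(\bar a,K(A))$, and we identify the two. Note that $\Gamma(\bar m\bar a)$ is a subtuple of $K(A)$. We use the same notation for $b$ and its conjugates $b_i=(\bar b_i,K(B_i))$. Write $a\ind^V_Mb$ if
\[
\langle V(A)\rangle\cap\langle V(B)\rangle=\langle V(M)\rangle,
\]
that is, if $\bar m\bar a\bar b$ is linearly independent.

Lemma \ref{lem:ext}, compactness and recursion give the following extension property.
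\begin{itemize}
\item[(E)] A small independent tuple $\bar u$ extends to an independent tuple $\bar u\bar v$, with $\bar v$ of any small length, such that the new entries of $\Gamma(\bar u\bar v)$ take any prescribed values.
\end{itemize}

\begin{lem}\label{lem:morley}
\begin{enumerate}
\item If $\tp(a/Mb)$ is consistent along $(b_i)$ and $\bar m\bar b_0\bar b_1\cdots$ is linearly independent, then $a\ind^V_Mb$.
\item If $(b_i)$ is a Morley sequence over $M$, then $\bar m\bar b_0\bar b_1\cdots$ is linearly independent, and $(K(B_i))$ is a Morley sequence over $K(M)$ in the pure field.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work modulo $\langle\bar m\rangle$. If the conclusion fails, the span of a finite part of $\bar a$ meets $\langle\bar b\rangle$ non-trivially. The corresponding part of $a'$ then spans a finite dimensional space meeting each of the infinitely many independent spaces $\langle\bar b_i\rangle$ non-trivially. This is impossible.

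(2) We claim that $a\ind^V_Mb$ whenever $\tp(a/Mb)$ has a global $M$-invariant extension. By (E), there are tuples $\bar c_i$ with $\Gamma(\bar m\bar c_i)=\Gamma(\bar m\bar b)$ and $\bar m\bar c_0\bar c_1\cdots$ independent. By Corollary \ref{cor:types}, each $(\bar c_i,K(B))$ is conjugate to $b$ over $M$. Realizing the invariant type over these conjugates shows that $\tp(a/Mb)$ is consistent along them, so the claim follows from (1). Applying it to $\tp(b_i/Mb_0\dots b_{i-1})$ for each $i$ gives the first assertion.

By Corollary \ref{cor:types}, tuples of scalars with the same field type over $K(M)$ have the same type over $M$. So an $M$-invariant global type restricts to a $K(M)$-invariant type of the field, which gives the second assertion.
\end{proof}

\begin{prop}\label{prop:indep}
Assume $\mathrm{Th}(K)$ is NSOP$_1$, and let $(b_i)$ be a Morley sequence over $M$ with $b_0=b$. Then $\tp(a/Mb)$ is consistent along $(b_i)$ if and only if
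\begin{equation}\label{eq:indep}
a\ind^V_Mb\quad\text{and}\quad K(A)\ind^K_{K(M)}K(B)\text{ in the pure field.}
\end{equation}
\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{lem:morley} and Fact \ref{fact:kim} for the field. Conversely, assume \eqref{eq:indep}. By Lemma \ref{lem:morley}(2), there is a tuple of scalars $K'$ such that $K'K(B_i)$ has the same field type over $K(M)$ as $K(A)K(B)$, for every $i$. Let $C$ be the matrix of values of $\beta$ between $\bar a$ and $\bar b$. For each $i$ separately, choose a matrix $C_i$ such that, in the field,
\[
K'\,K(B_i)\,C_i\equiv_{K(M)}K(A)\,K(B)\,C.
\]
Since $\bar m\bar b_0\bar b_1\cdots$ is independent, (E) extends it by a tuple $\bar a'$ with the following properties: $\Gamma(\bar m\bar a')$ is the subtuple of $K'$ corresponding to $\Gamma(\bar m\bar a)$, and the matrix of $\beta$ between $\bar a'$ and $\bar b_i$ is $C_i$ for every $i$. The tuples $\bar m\bar a'\bar b_i$ and $\bar m\bar a\bar b$ are both independent, and their Gram data occupy corresponding places on the two sides of the last display. By Corollary \ref{cor:types}, $a'=(\bar a',K')$ satisfies $a'b_i\equiv_Mab$ for all $i$.
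\end{proof}

\begin{thm}\label{thm:nsop}
If $\mathrm{Th}(K)$ is NSOP$_1$, then so is $T$, and $a\ind^K_Mb$ is equivalent to \eqref{eq:indep}. These conclusions hold for $T_O$, $T_Q$, the completions of $T_{Q,\omega}$, and all the theories in Theorem \ref{thm:psf}.
\end{thm}

\begin{proof}
Suppose $\{\varphi(x,b_i):i\in\mathbb{N}\}$ is consistent for one Morley sequence over $M$ starting with $b$. By Ramsey's theorem and compactness, it has a realization $a$ such that $(b_i)$ is indiscernible over $Ma$. Then \eqref{eq:indep} holds by Proposition \ref{prop:indep}. That condition does not mention the sequence, so $\tp(a/Mb)$, which contains $\varphi(x,b)$, is consistent along every Morley sequence starting with $b$. By Fact \ref{fact:kim}, $T$ is NSOP$_1$, and Proposition \ref{prop:indep} then describes $\ind^K$.

The fields in the listed theories are finite, or are perfect PAC fields with finitely many extensions of each degree. Such fields are simple \cite{Hru}, hence NSOP$_1$. This covers the infinite dimensional theories. In finite dimension, after naming a basis and a form from $M$, the whole structure is definable in $K$ with parameters from $K(M)$. It is therefore simple. Each $a$ is interdefinable over $M$ with $K(A)$, and $\ind^V_M$ always holds, so the description of $\ind^K$ is valid here too.
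\end{proof}

\end{document}
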